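\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\err}{\{1+O(\nu^{-1})\}}
\begin{document}

\title{On Dunster's uniform approximations for the order derivatives of Bessel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dunster expressed $\partial J_{\nu}/\partial\nu$ and $\partial Y_{\nu}/\partial\nu$ through three integrals of products of Bessel functions, and approximated these for large $\nu$ in terms of Airy functions, uniformly on the positive axis. An elementary proof of his theorem is given, with the same range and the same error terms. No large-order approximation of a Bessel function is assumed. The real and complex turning point theory behind the original proof is replaced by one inequality, which comes from an integration by parts on the real line.
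\end{abstract}

\section{Introduction}

The order derivatives of $J_{\nu}$ and $Y_{\nu}$ can be written in terms of the integrals of $J_{\nu}Y_{\nu}/t$, $J_{\nu}^{2}/t$ and $Y_{\nu}^{2}/t$. This was shown by Dunster \cite{D}, whose main theorem (called Theorem 4.2 there) approximates the three integrals uniformly for large $\nu$. His proof starts from Olver's Airy-type approximations of $J_{\nu}$, $Y_{\nu}$ and $H_{\nu}^{(1)}$, the last of them in a complex domain. It therefore rests on the error analysis of turning point problems in both a real and a complex variable \cite[Chap.~11]{O}. Our aim is to prove the theorem without that theory. We show directly that the ratio of $H_{\nu}^{(1)}$ to its Airy approximant has \emph{total variation} $O(1/\nu)$ on the positive axis. Unlike a pointwise error bound, this can be carried through an oscillatory integral, and every part of the theorem follows from it.

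For closed forms of the three integrals see \cite{G}, and for higher order derivatives see \cite{GHM}. Expansions that can be differentiated with respect to $\nu$ are obtained in \cite{S} by a blow-up analysis of Nicholson's integral. We know of no proof of Dunster's theorem other than his own. From it we keep the use of variation of parameters, and the splitting of the integrals into oscillatory and nonoscillatory parts. The change of variable in \S 3 is that of Langer and Olver (see \cite[Chap.~11]{O}). The primitive of a squared Airy function is found in \cite{A}; in \cite[\S 5]{D} it is bounded on both sides and used in an integration by parts, to simplify the approximations once they are established. Multiplicative errors relative to $\Ai\pm i\Bi$, with bounds for their derivatives, appear for Schr\"{o}dinger equations in \cite{CSST}.

We obtain both integral representations from a single identity (\S 2), prove the inequality (\S 3), and deduce the theorem (\S 4). Only standard properties of Bessel functions of fixed order, of Airy functions, and of the change of variable are quoted.

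\section{Integral representations for $\hat{J}_{\nu}(z)$ and $\hat{Y}_{\nu}(z)$}

A hat denotes $\partial/\partial\nu$. We write $H_{\nu}=H_{\nu}^{(1)}=J_{\nu}+iY_{\nu}$ and $\theta=z\,d/dz$. Bessel's equation and the Wronskian are
\begin{equation}
\theta^{2}u=(\nu^{2}-z^{2})u,\qquad J_{\nu}\,\theta Y_{\nu}-Y_{\nu}\,\theta J_{\nu}=2/\pi. \label{bessel}
\end{equation}
Uniformly for bounded complex $\nu$ we have \cite[\S 10.17(i),(iv)]{N}
\begin{equation}
H_{\nu}(z)=\Bigl(\frac{2}{\pi z}\Bigr)^{1/2}e^{i(z-\nu\pi/2-\pi/4)}\{1+O(z^{-1})\}\quad(z\to\infty,\ |\arg z|\leq\tfrac12\pi). \label{hankel}
\end{equation}
The integrals to be studied are
\begin{gather*}
I_{1}(\nu,z)=\int_{z}^{\infty}\frac{J_{\nu}(t)Y_{\nu}(t)}{t}\,dt,\qquad
I_{2}(\nu,z)=\int_{0}^{z}\frac{J_{\nu}^{2}(t)}{t}\,dt,\\
I_{3}(\nu,z)=\int_{z}^{\infty}\frac{Y_{\nu}^{2}(t)}{t}\,dt,\qquad
L(\nu,z)=\int_{z}^{\infty}\frac{H_{\nu}^{2}(t)}{2t}\,dt.
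\end{gather*}
Here $\infty$ means $+\infty$, and the paths avoid $(-\infty,0]$ except at their end points.

\begin{proposition}[\cite{D}]\label{rep}
If $\nu>0$, $z\neq0$ and $|\arg z|\leq\pi$, then
\begin{align}
\hat{J}_{\nu}(z)&=\nu\pi\{J_{\nu}(z)I_{1}(\nu,z)+Y_{\nu}(z)I_{2}(\nu,z)\},\label{Jhat}\\
\hat{Y}_{\nu}(z)&=\nu\pi\{J_{\nu}(z)I_{3}(\nu,z)-Y_{\nu}(z)I_{1}(\nu,z)\}-\tfrac12\pi J_{\nu}(z).\label{Yhat}
\end{align}
\end{proposition}

\begin{proof}
By analytic continuation we may take $z>0$. We claim that
\begin{equation}
\hat{H}_{\nu}+\tfrac12\pi iH_{\nu}=\nu\pi\Bigl\{J_{\nu}\int_{z}^{\infty}Y_{\nu}H_{\nu}\frac{dt}{t}-Y_{\nu}\int_{z}^{\infty}J_{\nu}H_{\nu}\frac{dt}{t}\Bigr\}. \label{Hhat}
\end{equation}
By \eqref{bessel}, each side satisfies $\theta^{2}u=(\nu^{2}-z^{2})u+2\nu H_{\nu}$. By \eqref{hankel}, each side is $O(z^{-3/2})$ at infinity. (On the left we use Cauchy's estimate in $\nu$, which shows that the $\nu$ derivative of the $O(z^{-1})$ term is again $O(z^{-1})$.) No nontrivial solution of Bessel's equation is so small, and \eqref{Hhat} follows.

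The imaginary part of \eqref{Hhat} is \eqref{Yhat}. The real part is
\[
\hat{J}_{\nu}=\nu\pi J_{\nu}I_{1}+\nu\pi Y_{\nu}\Bigl\{\frac{1}{2\nu}-\int_{z}^{\infty}J_{\nu}^{2}\frac{dt}{t}\Bigr\}.
\]
As $z\to0$, the ascending series show that $\hat{J}_{\nu}$ and $J_{\nu}I_{1}$ are $O(z^{\nu}\ln z)$, while $Y_{\nu}\to-\infty$. The expression in braces must therefore tend to zero. This gives the classical value
\begin{equation}
I_{2}(\nu,\infty)=1/(2\nu), \label{total}
\end{equation}
and with it \eqref{Jhat}.
\end{proof}

\section{An inequality for integrals involving a squared Airy function}

From now on $\nu\geq1$. Constants $C$, and those implied by $O$ and $\asymp$, are absolute unless $\nu$ is said to be fixed. We write $\br{s}=1+|s|$ and $s_{+}=\max(s,0)$.

We work with the Airy function
\begin{equation}
A(w)=\Ai(w)-i\Bi(w)=2e^{-\pi i/3}\Ai(e^{2\pi i/3}w). \label{A}
\end{equation}
As $u\to\infty$ with $-\frac12\pi\leq\arg u\leq\frac76\pi$, it satisfies \cite[Eqs.~(9.2.11), (9.7.5)]{N}
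\begin{equation}
A(-u)=\pi^{-1/2}u^{-1/4}\exp\{i(\tfrac23u^{3/2}-\tfrac14\pi)\}\{1+O(u^{-3/2})\}. \label{Aas}
\end{equation}
For real $w$ we also have \cite[Eqs.~(9.2.7), (9.11.4)]{N}
\begin{equation}
\Ai\Bi'-\Ai'\Bi=\frac1\pi,\qquad|A(w)|^{2}=\pi^{-3/2}\int_{0}^{\infty}t^{-1/2}e^{wt-t^{3}/12}\,dt. \label{Afacts}
\end{equation}
Put $\gamma=(A'/A)'=w-(A'/A)^{2}$. Airy's equation gives $(\gamma A^{2})'=A^{2}$. By \eqref{Afacts}, $\im\gamma=(|A|^{2})'/(\pi|A|^{4})>0$, so $\gamma$ has no real zeros. The sector in \eqref{Aas} contains both real directions in its interior, so Cauchy's estimate lets us differentiate the logarithm of that formula. Hence, for all real $w$,
\begin{equation}
|\gamma|\asymp\br{w}^{-1/2},\qquad\gamma'=O(\br{w}^{-3/2}),\qquad|\gamma A^{2}|\asymp\br{w}^{-1}\exp(\tfrac43w_{+}^{3/2}). \label{gamma}
\end{equation}

Next define $\zeta=\zeta(x)$, for $0<x\leq1$ and for $x\geq1$ respectively, by
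\[
\tfrac23\zeta^{3/2}=\int_{x}^{1}\frac{(1-t^{2})^{1/2}}{t}\,dt,\qquad
\tfrac23(-\zeta)^{3/2}=(x^{2}-1)^{1/2}-\sec^{-1}x.
\]
This maps $(0,\infty)$ onto $\mathbb{R}$ with negative derivative, and continues analytically to $|\arg x|<\pi$ \cite[\S 10.20]{N}. We have
\[
\frac{dx}{x}=-p^{1/2}\,d\zeta,\qquad\text{where}\quad p=p(\zeta)=\frac{\zeta}{1-x^{2}}.
\]
As a function of $x$, $p$ is analytic and free of zeros in the cut plane, and it is positive for $x>0$. As $\zeta\to+\infty$ we have $x=O(\exp(-\frac23\zeta^{3/2}))$, and at the other end
\begin{equation}
\tfrac23(-\zeta)^{3/2}=x-\tfrac12\pi+O(x^{-1})\quad(x\to\infty,\ |\arg x|\leq\tfrac12\pi). \label{zeta}
\end{equation}
In particular $p\asymp\br{\zeta}^{-2}$ for $\zeta\leq0$.

For each $k\geq1$ we have $(\ln p)^{(k)}=O(\br{\zeta}^{-k})$ on the real line. Indeed, with $\kappa=x^{2}p^{3/2}$ and $\sigma=\zeta p^{1/2}$,
\[
\zeta(\ln p)'=1-2\kappa,\qquad\zeta\kappa'=\kappa(\tfrac32-3\kappa-2\sigma),\qquad\zeta\sigma'=\sigma(\tfrac32-\kappa),
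\]
and $\kappa$ times any polynomial in $\kappa$ and $\sigma$ is bounded as $\zeta\to\pm\infty$. Thus, if
\[
\psi=p^{1/4}(p^{-1/4})''=\tfrac1{16}\{(\ln p)'\}^{2}-\tfrac14(\ln p)'',
\]
the bounds
\begin{equation}
b(\eta)=O(\br{\eta}^{-2}),\qquad b'(\eta)=O(\br{\eta}^{-3}) \label{b}
\end{equation}
hold for $b=\psi$ on $\mathbb{R}$, and for $b=p$ and $b=p'$ on $(-\infty,0]$.

Finally, with $w=\nu^{2/3}\zeta$, set
\[
a(\zeta)=A(w),\qquad g(\zeta)=\nu^{-2/3}\gamma(w),\qquad G=ga^{2},
\]
so that $G'=a^{2}$ and $G(-\infty)=0$. For a continuously differentiable $f$ let
\[
\|f\|_{\zeta}=\sup_{\eta\leq\zeta}|f(\eta)|+\int_{-\infty}^{\zeta}|f'(\eta)|\,d\eta.
\]
This norm is submultiplicative.

\begin{lemma}\label{parts}
If $b$ satisfies \eqref{b} on $(-\infty,\zeta]$ and $\|f\|_{\zeta}<\infty$, then
\[
\Bigl|\int_{-\infty}^{\zeta}bfa^{2}\,d\eta\Bigr|\leq C\br{\zeta}^{-2}|G(\zeta)|\,\|f\|_{\zeta}.
\]
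\end{lemma}

\begin{proof}
The integral equals $(bfG)(\zeta)-\int_{-\infty}^{\zeta}(bf'+b'f)G\,d\eta$. By \eqref{gamma},
\[
\br{\zeta}^{-2}|G(\zeta)|\asymp K(\zeta):=\nu^{-2/3}\br{\zeta}^{-2}\br{w}^{-1}\exp(\tfrac43w_{+}^{3/2}).
\]
It is therefore enough to show that
\begin{equation}
\sup_{\eta\leq\zeta}K(\eta)+\int_{-\infty}^{\zeta}\frac{K(\eta)}{\br{\eta}}\,d\eta\leq CK(\zeta). \label{K}
\end{equation}
For $\zeta\leq0$ this holds because $\br{\eta}^{2}K(\eta)$ increases on $(-\infty,0]$. On the positive axis the $w$ derivative of $\ln(e^{-\zeta}K)$ is at least $2w^{1/2}-4$, which is negative only for $w<4$. Hence $K(\eta)\leq Ce^{\eta-\zeta}K(\zeta)$ for $0\leq\eta\leq\zeta$. Together with the case $\zeta=0$, this proves \eqref{K} for $\zeta>0$.
\end{proof}

\section{Uniform asymptotic approximations for $I_{1}$, $I_{2}$ and $I_{3}$}

Define the approximant $h$ and the ratio $r$ by
\[
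h(x)=\nu^{-1/3}(4p)^{1/4}a(\zeta),\qquad H_{\nu}(\nu x)=h(x)\,r(\zeta).
\]
For fixed $\nu$, \eqref{Aas} and \eqref{zeta} give
\begin{equation}
h(x)=\Bigl(\frac{2}{\pi\nu x}\Bigr)^{1/2}e^{i(\nu x-\nu\pi/2-\pi/4)}\{1+O(x^{-1})\} \label{has}
\end{equation}
as $x\to\infty$ with $|\arg x|\leq\frac12\pi$.

\begin{lemma}\label{ratio}
For all sufficiently large $\nu$, and all real $\zeta$, we have $\|r-1\|_{\zeta}\leq C/\nu$.
\end{lemma}

\begin{proof}
First fix $\nu$. By \eqref{hankel} and \eqref{has}, $r=1+O(x^{-1})$ as $x\to\infty$ in the right half plane, and so $dr/dx=O(x^{-2})$ on the real axis by Cauchy's estimate. Consequently $\|r\|_{\zeta}$ is finite for every $\zeta$, and $r\to1$, $a^{2}r'\to0$ as $\zeta\to-\infty$.

In the variable $\zeta$, Bessel's equation for $U=p^{-1/4}H_{\nu}(\nu x)$ reads $U''=(\nu^{2}\zeta+\psi)U$. Since $U$ is a constant multiple of $ar$, and $a''=\nu^{2}\zeta a$, this says that $(a^{2}r')'=\psi ra^{2}$. We integrate from $-\infty$, apply Lemma \ref{parts} with $(b,f)=(\psi,r)$, and divide by $a^{2}$. With \eqref{gamma}, the result is
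\[
|r'(\zeta)|\leq C\br{\zeta}^{-2}|g(\zeta)|\,\|r\|_{\zeta}\leq\frac{C\|r\|_{\zeta}}{\nu|\zeta|^{1/2}\br{\zeta}^{2}}.
\]
Now $|\zeta|^{-1/2}\br{\zeta}^{-2}$ is integrable over $\mathbb{R}$, and $\|r\|_{\zeta}$ is nondecreasing. Therefore
\[
\|r-1\|_{\zeta}\leq2\int_{-\infty}^{\zeta}|r'|\,d\eta\leq\frac{C}{\nu}\bigl(1+\|r-1\|_{\zeta}\bigr),
\]
and the lemma follows for $\nu\geq2C$.
\end{proof}

\medskip
To state the theorem compactly, let
\[
S(F;\alpha,\beta)=\frac{1}{\nu^{2/3}}\int_{\alpha}^{\beta}\Bigl(\frac{\zeta(t)}{1-t^{2}}\Bigr)^{1/2}\frac{F(\nu^{2/3}\zeta(t))}{t}\,dt.
\]

\begin{theorem}[Dunster \cite{D}]
Let $\nu\to\infty$. Uniformly for $0<x\leq1$,
\begin{align}
I_{1}(\nu,\nu x)&=\im L(\nu,\nu)-2S(\Ai\Bi;x,1)\err,\label{T1}\\
I_{2}(\nu,\nu x)&=2S(\Ai^{2};0,x)\err,\label{T2}\\
I_{3}(\nu,\nu x)&=2S(\Bi^{2};x,1)\err-\re L(\nu,\nu)\notag\\
&\qquad+S(\Ai^{2}+\Bi^{2};1,\infty)\err.\label{T3}
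\end{align}
Uniformly for $1\leq x<\infty$,
\begin{align}
I_{1}(\nu,\nu x)&=\im L(\nu,\nu x),\label{T4}\\
I_{2}(\nu,\nu x)&=\frac{1}{2\nu}-\re L(\nu,\nu x)-S(\Ai^{2}+\Bi^{2};x,\infty)\err,\label{T5}\\
I_{3}(\nu,\nu x)&=-\re L(\nu,\nu x)+S(\Ai^{2}+\Bi^{2};x,\infty)\err,\label{T6}\\
L(\nu,\nu x)&=S(A^{2};x,i\infty)\err.\label{T7}
\end{align}
In \eqref{T7}, $A^{2}(w)=4e^{-2\pi i/3}\Ai^{2}(e^{2\pi i/3}w)$, and any path in the quadrant $0\leq\arg t\leq\frac12\pi$, $t\neq0$, may be used.
\end{theorem}

\textbf{Remark.} The delicate formula is \eqref{T7}, which is a separate lemma in \cite{D}. Its integrand is complex, so a factor $1+O(\nu^{-1})$ cannot be taken outside the integral without some control of cancellation. Lemma \ref{parts} supplies both the upper bound for the error and the lower bound for the main term.

\medskip
\begin{proof}
We begin with \eqref{T7}. Let $\zeta\leq0$, so that $p\asymp\br{\zeta}^{-2}$. On changing the variable of integration,
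\[
\nu^{2/3}S(A^{2};x,\infty)=\int_{-\infty}^{\zeta}pa^{2}\,d\eta,\qquad
\nu^{2/3}L(\nu,\nu x)=\int_{-\infty}^{\zeta}pr^{2}a^{2}\,d\eta.
\]
We have $\|g\|_{\zeta}=O(\nu^{-2/3})$ by \eqref{gamma}, and $\|r^{2}-1\|_{\zeta}=O(\nu^{-1})$ by Lemma \ref{ratio}. Lemma \ref{parts}, with $(b,f)=(p',g)$ and then $(p,r^{2}-1)$, gives
\begin{gather*}
\int_{-\infty}^{\zeta}pa^{2}\,d\eta=pG-\int_{-\infty}^{\zeta}p'ga^{2}\,d\eta=pG\,\{1+O(\nu^{-2/3})\},\\
\int_{-\infty}^{\zeta}p(r^{2}-1)a^{2}\,d\eta=pG\cdot O(\nu^{-1}).
\end{gather*}
Dividing the second relation by the first proves \eqref{T7} with $\infty$ in place of $i\infty$. Now $S(A^{2};x,\infty)$ is the integral of $h^{2}(t)/(2t)$. This function is analytic in the quadrant, and for fixed $\nu$ it is $O(t^{-2})$ at infinity there, by \eqref{has}. Cauchy's theorem gives $S(A^{2};x,\infty)=S(A^{2};x,i\infty)$ exactly.

Next, on the positive axis,
\[
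2J_{\nu}Y_{\nu}=\im H_{\nu}^{2},\qquad2J_{\nu}^{2}=|H_{\nu}|^{2}+\re H_{\nu}^{2},\qquad2Y_{\nu}^{2}=|H_{\nu}|^{2}-\re H_{\nu}^{2}.
\]
By Lemma \ref{ratio}, $|H_{\nu}(\nu t)|^{2}=|h(t)|^{2}\err$. A uniform relative error is preserved when a function of one sign is integrated. Integrating these identities against $dt/(2t)$, and using \eqref{total}, we obtain \eqref{T4}--\eqref{T6}.

Finally let $0<x\leq1$, and write $h=j+iy$, where
\[
j=\nu^{-1/3}(4p)^{1/4}\Ai(w),\qquad y=-\nu^{-1/3}(4p)^{1/4}\Bi(w).
\]
Here $w\geq0$, so $0<\Ai(w)\leq\Bi(w)$ and $|h|\leq2|y|$. Lemma \ref{ratio} thus gives
\begin{equation}
Y_{\nu}(\nu x)=\im(hr)=y(x)\err. \label{Y}
\end{equation}
By \eqref{Afacts} we have $x(j\,dy/dx-y\,dj/dx)=2/\pi$, the same Wronskian as in \eqref{bessel}. Both $J_{\nu}/Y_{\nu}$ and $j/y$ tend to zero at the origin, and therefore
\[
\frac{J_{\nu}(\nu x)}{Y_{\nu}(\nu x)}=-\frac{2}{\pi}\int_{0}^{x}\frac{dt}{tY_{\nu}^{2}(\nu t)},\qquad
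\frac{j(x)}{y(x)}=-\frac{2}{\pi}\int_{0}^{x}\frac{dt}{t\,y^{2}(t)}.
\]
The integrands are positive, so \eqref{Y} implies
\begin{equation}
J_{\nu}(\nu x)=j(x)\err. \label{J}
\end{equation}
Each of $j^{2}$, $jy$ and $y^{2}$ has one sign on $(0,1]$. Using \eqref{Y} and \eqref{J} in the integral of $J_{\nu}^{2}(\nu t)/t$ over $(0,x)$ gives \eqref{T2}. Using them in the integrals of $J_{\nu}(\nu t)Y_{\nu}(\nu t)/t$ and $Y_{\nu}^{2}(\nu t)/t$ over $(x,1)$, and adding \eqref{T4} and \eqref{T6} at $x=1$, gives \eqref{T1} and \eqref{T3}.
\end{proof}

\medskip
The uniform approximations of $\hat{J}_{\nu}(\nu x)$ and $\hat{Y}_{\nu}(\nu x)$ result from inserting the theorem into Proposition \ref{rep}. The classical approximations of the remaining factors $J_{\nu}(\nu x)$ and $Y_{\nu}(\nu x)$ have been recovered along the way. They are \eqref{J} and \eqref{Y} when $x\leq1$, and the real and imaginary parts of $H_{\nu}(\nu x)=h(x)\err$ when $x\geq1$.

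\end{document}
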